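# A short proof of the Bridges–Uncu identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *Weighted cylindric partitions*, Bridges and Uncu proved four double-sum identities of modulus 12, using the Han–Xiong product formula, a system of Corteel–Welsh recurrences, and computer algebra. We derive all four by hand from one three-term relation, which is proved by shifting a summation index. We also show that their two-variable identity of modulus 4 is Euler's identity in base $-q^2$. The proofs are self-contained.

## 1. Statement and previous work

Write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a,b,\dots;q)_n=(a;q)_n(b;q)_n\cdots$, with $1/(q;q)_n=0$ for $n<0$. For integers $n$ and $m\ge 0$, put

$$
T_{n,m}=(-1)^m q^{3\binom{n+1}{2}-3m(m+1)}\frac{(-q,-q^5;q^6)_m}{(q^6;q^6)_m\,(q^3;q^3)_{n-2m}}.
$$

Thus $T_{n,m}=0$ for $n<2m$. The main result of Bridges and Uncu [BU] is the following family of identities.

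**Theorem 1** ([BU, Theorem 1.2]). *For $|q|<1$, with all sums over $n,m\ge0$,*

$$
S_1:=\sum T_{n,m}=\frac{(q^4,q^8;q^{12})_\infty}{(q^6;q^{12})_\infty},\tag{1}
$$

$$
S_2:=-\sum T_{n,m}\,q^{-n-1}\bigl(1-q^{3n+1}-q^{3n-6m}\bigr)=\frac{(q;q^6)_\infty(q^{10};q^{12})_\infty}{(q^5;q^6)_\infty},\tag{2}
$$

$$
S_3:=-\sum T_{n,m}\,q^{-1}\bigl(1-q^{3n+1}-q^{3n-6m}\bigr)=\frac{(q^2,q^{10};q^{12})_\infty}{(q^6;q^{12})_\infty},\tag{3}
$$

$$
\begin{aligned}
S_4&:=-\sum T_{n,m}\,q^{-2n-1}\Bigl[1+q^{3n-12m-3}(1+q^{6m+1})\bigl(q^{3n}-q^{6m}(1+q^3)\bigr)\Bigr]\\
&\phantom{:}=\frac{(q^2,q^5,q^{11};q^{12})_\infty}{(q;q^6)_\infty}.
\end{aligned}\tag{4}
$$

Numbering refers to the arXiv version of [BU]. That version misprints (2) and (3): it has $+q^{3n-6m}$ in both, and $\binom{n-1}{2}$ in place of $\binom n2$ in its exponent for (2). Section 5 shows that the printed forms are false and that the forms above are the intended ones.

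We also prove the other new sum–product identity of that paper.

**Theorem 2** ([BU, Theorem 1.1]). *For $z\in\mathbb C$ and $|q|<1$,*

$$
\sum_{n\ge0}(-1)^nq^{4n^2}\frac{(q^2,-q^4;q^4)_n}{(q^4;q^4)_{2n}}\left(1-\frac{q^{4n+1}z}{1+q^{4n+2}}\right)z^{2n}=(zq,-zq^3;q^4)_\infty .
$$

We do not treat the classical Göllnitz identities or the Schmidt-type identities that also appear in [BU].

**Previous proofs.** The only proof of Theorem 1 that I know of is the original one [BU, §4.2]. It has four ingredients:

1. The product formula of Han and Xiong [HX] for skew double shifted plane partitions, which rests on the theory of symmetric functions.
2. An extension to these objects of the inclusion–exclusion recurrences of Corteel and Welsh [CW].
3. A computer uncoupling of the resulting system into four third-order recurrences.
4. A guessed solution, certified by the $q$-Zeilberger algorithm.

Bridges and Uncu remark that direct hypergeometric proofs of some of their identities might be possible. The later paper of Li and Uncu [LU] revisits the Göllnitz family from [BU], which is a different set of identities.

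Theorem 2 is proved in [BU, §4.1] by solving a similar system. A shorter proof is sketched there too. It multiplies two series and evaluates the convolution by the $q$-Zeilberger algorithm or by two formulas of Paule [P].

**What is new.** Our proof of Theorem 1 uses none of the four ingredients and quotes no summation or transformation theorem. The observation is that all four sums come from one symmetric function $\Phi(x,y)$. It satisfies a three-term relation, (8) below, which reduces to a two-term relation at the points we need. The argument also gives the identities with an extra free parameter (Section 5). The proof of Theorem 2 needs no convolution.

**Credit for the method.** Deriving summations from contiguous relations is a classical technique that goes back to Heine; see [G] for elementary derivations in this spirit. The function $\Phi$ is a normalized ${}_2\phi_2$ series. Its evaluations (9) and (10) are forms of the ${}_1\phi_1$ sum [GR, (II.5)] and of Andrews' $q$-analogue of Bailey's sum ([A], [GR, (II.10)]). Both are proved here.

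## 2. A three-term relation

Suppose that $|r|<1$, that $f$ is continuous at $0$, and that $f(x)=g(x)f(rx)$ for a polynomial $g$ with $g(0)=1$. Iteration then gives $f(x)=f(0)\prod_{j\ge0}g(r^jx)$.

The first example is Euler's identity

$$
\sum_{k\ge0}\frac{r^{\binom k2}w^k}{(r;r)_k}=(-w;r)_\infty .\tag{5}
$$

Indeed, comparing coefficients shows that the left side satisfies $f(w)=(1+w)f(rw)$.

Now fix complex numbers $a,b$ such that $p:=ab$ satisfies $0<|p|<1$, and define

$$
\Phi(x,y)=\sum_{m\ge0}p^{\binom m2}\Bigl(-\frac{xy}{p}\Bigr)^{m}\frac{(-a,-b;p)_m}{(p;p)_m}\,(-xp^m,-yp^m;p)_\infty .\tag{6}
$$

The factor $p^{\binom m2}$ makes this series, and those in the next proof, converge absolutely and locally uniformly in $(x,y)$. Clearly

$$
\Phi(x,y)=\Phi(y,x),\qquad \Phi(0,y)=(-y;p)_\infty .
$$

**Lemma 3.** *For all $x,y$,*

$$
\Phi(px,y)=\Phi(x,py)+(y-x)\,\Phi(px,py),\tag{7}
$$

$$
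\Phi(x,y)=\Bigl(1-\frac{xy}{p}\Bigr)\Phi(px,y)+x\Bigl(1-\frac ya\Bigr)\Bigl(1-\frac yb\Bigr)\Phi(px,py).\tag{8}
$$

*Proof.* Write $t=p^m$ and

$$
u_m=p^{\binom m2}(-xy)^m\frac{(-a,-b;p)_m}{(p;p)_m}\,(-xp^{m+1},-yp^{m+1};p)_\infty .
$$

The $m$-th terms of $\Phi(x,y)$, $\Phi(px,y)$, $\Phi(x,py)$ and $\Phi(px,py)$ are, respectively,

$$
c_m:=u_m\frac{(1+xt)(1+yt)}{t},\qquad u_m(1+yt),\qquad u_m(1+xt),\qquad u_mt .
$$

So (7) holds term by term.

For (8), split $c_m=p^mc_m+(1-p^m)c_m$. The second part vanishes at $m=0$, and (6) gives

$$
(1-p^{m+1})\,c_{m+1}=-\frac{xy}{p}\,u_m(1+at)(1+bt).
$$

Shifting the index in the second part therefore yields

$$
\Phi(x,y)=\sum_{m\ge0}u_m\Bigl[(1+xt)(1+yt)-\frac{xy}{p}(1+at)(1+bt)\Bigr].
$$

Since $ab=p$, the terms in $t^2$ cancel, and the bracket equals

$$
1-\frac{xy}{p}+\Bigl(x+y-\frac{xy}{a}-\frac{xy}{b}\Bigr)t
=\Bigl(1-\frac{xy}{p}\Bigr)(1+yt)+x\Bigl(1-\frac ya\Bigr)\Bigl(1-\frac yb\Bigr)t .
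$$

This is (8). ∎

**Corollary 4.** *For all $x$,*

$$
\Phi(x,a)=(x/b,-a;p)_\infty,\qquad \Phi(x,b)=(x/a,-b;p)_\infty,\tag{9}
$$

$$
\Phi(x,p)=(ax,bx;p^2)_\infty\,(-p;p)_\infty .\tag{10}
$$

*Proof.* At $y=a$, relation (8) reads $\Phi(x,a)=(1-x/b)\,\Phi(px,a)$. Iteration gives the first formula in (9), and interchanging $a$ and $b$ gives the second.

Next apply (7) at the point $(x,1)$ and (8) at the point $(1,px)$:

$$
\begin{aligned}
\Phi(px,1)&=(1-x)\,\Phi(px,p)+\Phi(x,p),\\
\Phi(1,px)&=(1-x)\,\Phi(p,px)+(1-ax)(1-bx)\,\Phi(p,p^2x).
\end{aligned}
$$

Because $\Phi$ is symmetric, it follows that $\Phi(x,p)=(1-ax)(1-bx)\,\Phi(p^2x,p)$. Iteration gives (10). ∎

## 3. Proof of Theorem 1

Let $0<|q|<1$. Take $(a,b,p)=(q,q^5,q^6)$, and put $F(z)=\sum_{n,m\ge0}T_{n,m}z^n$.

**Step 1: $F$ is a specialization of $\Phi$.** With $n=2m+k$, the exponent of $q$ in the definition of $T_{n,m}$ is

$$
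3m^2+(6m+3)k+3\tbinom k2 .
$$

In particular, $F(z)$ converges absolutely for every $z$. By (5), the sum over $k$ produces the factor

$$
(-zq^{6m+3};q^3)_\infty=(-zq^{6m+3},-zq^{6m+6};q^6)_\infty .
$$

Hence

$$
F(z)=\sum_{m\ge0}(-1)^mq^{3m^2}z^{2m}\frac{(-q,-q^5;q^6)_m}{(q^6;q^6)_m}(-zq^{6m+3},-zq^{6m+6};q^6)_\infty=\Phi(zq^3,zq^6).\tag{11}
$$

**Step 2: the four sums in terms of $F$.** Write $v=q^{3n-6m}$. Directly from the definition,

$$
(1-v)\,T_{n,m}=q^{3n}T_{n-1,m},\qquad (1-v)(1-q^{-3}v)\,T_{n,m}=q^{6n-3}T_{n-2,m}.
$$

The square bracket in (4) equals

$$
1+(q^{-3}v+q^{3n-2})(v-1-q^3)=(1-v)(1-q^{-3}v)-q^{3n-2}(1-v)-q^{3n+1}.
$$

So the summands of $S_2,S_3,S_4$, including the leading minus signs, are respectively

$$
\begin{gathered}
q^{2n}T_{n,m}-q^{2n-1}T_{n-1,m},\qquad q^{3n}T_{n,m}-q^{3n-1}T_{n-1,m},\\
q^nT_{n,m}+q^{4n-3}T_{n-1,m}-q^{4n-4}T_{n-2,m}.
\end{gathered}\tag{12}
$$

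Summing over $n$ and $m$ gives

$$
S_1=F(1),\quad S_2=(1-q)F(q^2),\quad S_3=(1-q^2)F(q^3),\quad S_4=F(q)+q(1-q^3)F(q^4).
$$

**Step 3: evaluation.** By (11), symmetry and Corollary 4,

$$
\begin{aligned}
S_1&=\Phi(q^3,p)=(q^4,q^8;q^{12})_\infty(-q^6;q^6)_\infty,\\
S_2&=(1-q)\,\Phi(q^8,b)=(q,-q^5;q^6)_\infty,\\
S_3&=(1-q^2)\,\Phi(q^9,p)=(q^2,q^{10};q^{12})_\infty(-q^6;q^6)_\infty .
\end{aligned}
$$

For the last sum, apply (8) at the point $(q,q^4)$:

$$
\Phi(q,q^4)=(1-q^{-1})\bigl[\Phi(q^7,q^4)+q(1-q^3)\,\Phi(q^7,q^{10})\bigr]=(1-q^{-1})\,S_4 .
$$

By (9), the left side is $\Phi(q^4,a)=(q^{-1},-q;q^6)_\infty$. Therefore

$$
S_4=(q^5,-q;q^6)_\infty .
$$

These are the products in (1)–(4), because

$$
(-w;q^6)_\infty=\frac{(w^2;q^{12})_\infty}{(w;q^6)_\infty},\qquad (w;q^6)_\infty=(w,wq^6;q^{12})_\infty .
$$

Finally, (12) shows that the singularities of the summands at $q=0$ are removable, and each identity reads $1=1$ there. ∎

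## 4. Proof of Theorem 2

Take $r=-q^2$ and $w=-zq$ in (5). The product is $(zq;-q^2)_\infty=(zq,-zq^3;q^4)_\infty$. Since

$$
\frac1{(r;r)_{2n}}=\frac{(-r;r)_{2n}}{(r^2;r^2)_{2n}}=\frac{(q^2,-q^4;q^4)_n}{(q^4;q^4)_{2n}},
$$

the term $k=2n$ of the series is

$$
(-1)^nq^{4n^2}\frac{(q^2,-q^4;q^4)_n}{(q^4;q^4)_{2n}}\,z^{2n}.
$$

The term $k=2n+1$ is this term multiplied by

$$
\frac{r^{2n}w}{1-r^{2n+1}}=-\frac{q^{4n+1}z}{1+q^{4n+2}}.
$$

Grouping the terms in pairs gives the theorem. ∎

## 5. Remarks

Nothing in this section is used in the proofs above.

**The link with cylindric partitions.** In [BU, §4.2], the four sums arise as the values at $z=1$ of power series $H_\gamma,H_\beta,H_\alpha,H_\sigma$. These are normalized generating functions for symmetric cylindric partitions of width 6. Three of the four equations in the system given there say that

$$
\begin{gathered}
H_\beta(z)=(1-zq)H_\gamma(zq^2),\qquad H_\alpha(z)=(1-zq^2)H_\gamma(zq^3),\\
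H_\sigma(z)=H_\gamma(zq)+zq(1-zq^3)H_\gamma(zq^4).
\end{gathered}
$$

The remaining equation then becomes

$$
H_\gamma(z)=(1-z^2q^3)H_\gamma(zq^3)+zq^3(1-zq)(1-zq^5)H_\gamma(zq^6).
$$

This equation has a unique power series solution with constant term 1. By (8) at $(zq^3,zq^6)$, that solution is $F$. Hence $H_\gamma=F$, and the coefficients of $z^n$ in $H_\beta,H_\alpha,H_\sigma$ are the sums over $m$ of the three expressions in (12). So the computer-certified coefficient formulas of [BU] also follow from Lemma 3.

**The misprints.** The preceding remark shows that (2) and (3) are exactly the sums $H_\beta(1)$ and $H_\alpha(1)$ that Bridges and Uncu evaluate. As printed in the arXiv version, the second sum begins with $2q^{-3}$, from $(n,m)=(2,1)$. The third begins with $-2q^{-1}$, from $(n,m)=(0,0)$. Both products begin with 1, so the corrections are necessary.

**A free parameter.** Let $0<|r|<1$ and $ab=p=r^2$, and put

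$$
F(z)=\sum_{n,m\ge0}(-1)^m r^{\binom{n+1}2-m(m+1)}\frac{(-a,-b;r^2)_m}{(r^2;r^2)_m(r;r)_{n-2m}}\,z^n .
$$

Step 1 gives $F(z)=\Phi(zr,zr^2)$. Corollary 4 then gives the first three of the following identities:

$$
\begin{aligned}
F(1)&=(ar,br;r^4)_\infty(-r^2;r^2)_\infty,\\
F(b/r)&=(br/a,-b;r^2)_\infty,\\
F(r)&=(ar^3,br^3;r^4)_\infty(-r^2;r^2)_\infty,\\
F(a)+a(1-r)F(ar)&=(a^2r,-a;r^2)_\infty .
\end{aligned}
$$

For the fourth, apply (8) at $(a,ar)$, evaluate the left side by (9), and cancel $1-a^2/r$. The case $a^2=r$ follows by continuity. Theorem 1 is the case $(a,r)=(q,q^3)$.

## References

[A] G. E. Andrews, *On the $q$-analog of Kummer's theorem and applications*, Duke Math. J. **40** (1973), 525–528.

[BU] W. Bridges and A. K. Uncu, *Weighted cylindric partitions*, J. Algebraic Combin. **56** (2022), 1309–1337; arXiv:2201.03047.

[CW] S. Corteel and T. Welsh, *The $A_2$ Rogers–Ramanujan identities revisited*, Ann. Comb. **23** (2019), 683–694.

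[G] G. Gasper, *Elementary derivations of summation and transformation formulas for $q$-series*, Fields Inst. Commun. **14** (1997), 55–70.

[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[HX] G.-N. Han and H. Xiong, *Skew doubled shifted plane partitions: calculus and asymptotics*, Electron. Res. Arch. **29** (2021), 1841–1857.

[LU] R. Li and A. K. Uncu, *A MacMahon analysis view of 4 diagonal DSPPs*, arXiv:2607.03912 (2026).

[P] P. Paule, *On identities of the Rogers–Ramanujan type*, J. Math. Anal. Appl. **107** (1985), 255–284.
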